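\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
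\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}

\title[Carleson measure estimates and sharp $\eps$-approximability]
{Carleson measure estimates \\ and sharp $\eps$-approximability in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a real divergence form elliptic operator in an open set with Ahlfors--David regular boundary of codimension $1$. We prove that if bounded solutions satisfy Carleson measure estimates, then all solutions are $\eps$-approximable in terms of their square function, pointwise and in $L^p$ for $0<p<\infty$, with constants of order $1/\eps$. No connectivity, rectifiability or regularity of the coefficients is assumed. For harmonic functions outside a uniformly rectifiable set, this strengthens a theorem of S. Hofmann and O. Tapiola, and the order $1/\eps$ is optimal. Conversely, approximability of harmonic functions for a single $p\in(0,\infty]$ and a single $\eps<1$ forces uniform rectifiability.
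\end{abstract}

\maketitle

\section{Introduction}

If $u$ is a bounded harmonic function in a half-space and $\delta$ is the distance to the boundary, then $|\nabla u|^2\delta\,dY$ is a Carleson measure, but $|\nabla u|\,dY$ need not be one. N. Th. Varopoulos \cite{Var} and J. Garnett \cite{Gar1} found that the second property can be gained by changing $u$ by a small bounded amount, and B. Dahlberg \cite{Dah} extended this to Lipschitz domains. Such approximations have since been used to prove the $A_\infty$ property of elliptic measures \cite{KKPT,HKMP} and to characterize uniform rectifiability \cite{HMM1,GMT}.

In this article, we sharpen the $L^p$ approximation theorem of S. Hofmann and O. Tapiola \cite{HT}. We also show that the mechanism behind it is not geometric: approximability follows from the quadratic Carleson measure estimate, for every real elliptic operator and without any connectivity.

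To state the results, let $\Omega\subset\R^{n+1}$, $n\ge1$, be an open set whose boundary $E$ is $n$-ADR (see Section \ref{sec:adr}). For $x\in E$ and $\alpha>1$, let $\Gamma_\alpha(x)\coloneqq\{Y\in\Omega\colon |Y-x|<\alpha\delta(Y)\}$ and
\begin{align*}
 N_*^\alpha u(x)&\coloneqq\sup_{\Gamma_\alpha(x)}|u|, &
 S^\alpha u(x)&\coloneqq\Big(\iint_{\Gamma_\alpha(x)}|\nabla u|^2\delta^{1-n}\Big)^{1/2},\\
 \Cc(f)(x)&\coloneqq\sup_{r>0}\frac1{r^n}\iint_{B(x,r)\cap\Omega}|f|, &
 \Ac^\alpha(f)(x)&\coloneqq\iint_{\Gamma_\alpha(x)\cap\{\delta<\diam E\}}|f|\,\delta^{-n}.
\end{align*}
If $f=\nabla\varphi$ with $\varphi\in BV_{\mathrm{loc}}(\Omega)$, we integrate against the variation measure. The area functional $\Ac^\alpha$ is the usual replacement for $\Cc$ when $p\le1$: if $E$ is unbounded, then $\Cc(f)\in L^p(E)$ for such $p$ only when $f=0$.

\begin{defin}
Let $L=-\dv A\nabla$, where $A$ is real, bounded, measurable and uniformly elliptic, but not necessarily symmetric. We say that $L$ satisfies \emph{Carleson measure estimates} (CME) if $\|\Cc(|\nabla u|^2\delta)\|_\infty\le C$ for all solutions of $Lu=0$ with $|u|\le1$. We say that \emph{bounded solutions are $\eps$-approximable} if there is a constant $C_\eps$ such that every such $u$ admits $\varphi\in BV_{\mathrm{loc}}(\Omega)$ with $\|u-\varphi\|_\infty\le\eps$ and $\|\Cc(\nabla\varphi)\|_\infty\le C_\eps$.
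\end{defin}

Hofmann, J. M. Martell and S. Mayboroda \cite{HMM1} proved both properties for the Laplacian in $\R^{n+1}\setminus E$ when $E$ is uniformly rectifiable (UR). Garnett, M. Mourgoglou and X. Tolsa \cite{GMT} proved the converses. Building on the half-space theorem of T. Hyt\"onen and A. Ros\'en \cite{HR}, Hofmann and Tapiola \cite{HT} showed that if $E$ is UR, then every harmonic $u$ has an approximant $\varphi\in BV_{\mathrm{loc}}(\Omega)$ with
\begin{equation}\label{eq:HT}
 \|N_*(u-\varphi)\|_p\lesssim\eps\|N_*u\|_p,\qquad
 \|\Cc(\nabla\varphi)\|_p\lesssim\eps^{-2}\|N_*u\|_p,\qquad 1<p<\infty.
\end{equation}
They deduce \eqref{eq:HT} from pointwise bounds in which one and two maximal operators, respectively, act on $N_*u$. Our first result is the following.

\begin{theorem}\label{thm:UR}
Let $E\subset\R^{n+1}$ be a UR set of codimension $1$, let $\Omega=\R^{n+1}\setminus E$ and let $\alpha>1$. There is $\beta>1$ with the following property. Let $u$ be harmonic in $\Omega$, let $\eps\in(0,1)$ and set
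\[
 g\coloneqq\min\{N_*^\beta u,\,S^\beta u\}.
\]
Then there exists $\varphi\in C^\infty(\Omega)$ such that
\begin{equation}\label{eq:main}
 \left\{\begin{array}{ll}
 N_*^\alpha(u-\varphi)\le\eps\,g&\text{on }E,\\[2pt]
 \Cc(\nabla\varphi)\lesssim\eps^{-1}Mg&\text{on }E,\\[2pt]
 \|\Ac^\alpha(\nabla\varphi)\|_p\lesssim_p\eps^{-1}\|g\|_p&\text{for every }p\in(0,\infty).
 \end{array}\right.
\end{equation}
Here $M$ is the Hardy--Littlewood maximal operator on $E$.
\end{theorem}

The aperture does not affect the $L^p$ norm of $N_*u$ up to constants (see \cite{HT}). Hence Theorem \ref{thm:UR} gives \eqref{eq:HT} with $\eps^{-1}$ in place of $\eps^{-2}$, and we show in the appendix that this power is optimal for every $p$. The theorem also covers $p\le1$, and it saves one maximal operator in each pointwise bound at the cost of a wider cone. Finally, it allows $Su$ in place of $N_*u$. This is a real gain: one has $\|Su\|_p\lesssim\|N_*u\|_p$ on UR sets \cite{HMM2}, while the reverse inequality fails without connectivity.

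For variable coefficients, approximability is known for $t$-independent operators \cite{HKMP,HR}, and on UR sets under Carleson conditions on $\nabla A$ (see \cite{AGMT}). For arbitrary $L$, S. Bortz, B. Poggi, Tapiola and Tolsa \cite{BPTT} proved that CME and $\eps$-approximability of bounded solutions are equivalent in \emph{uniform} domains, by way of the $A_\infty$ property. Without Harnack chains, M. Cao, P. Hidalgo-Palencia and Martell \cite{CHM} showed that a partial form of CME is equivalent to a corona decomposition for elliptic measure. To our knowledge, no approximation theorem for general $L$ was available in that setting. Our main result provides one.

\begin{theorem}\label{thm:L}
Let $\Omega\subset\R^{n+1}$ be any open set with $n$-ADR boundary $E$, and suppose that $L$ satisfies CME. Let $u$ be a solution in $\Omega$, bounded or not.
\begin{enumerate}
\item[(a)] For every $t>0$ there is $\varphi\in C^\infty(\Omega)$ such that $|u-\varphi|\le t$ in $\Omega$ and
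\[
 \iint_{B(x,r)\cap\Omega}|\nabla\varphi|\lesssim t\,r^n+\frac1t\iint_{B(x,Cr)\cap\Omega}|\nabla u|^2\delta
 \qquad\text{for all }x\in E,\ r>0.
\]
\item[(b)] For every $\alpha>1$ and $\eps\in(0,1)$ there is $\varphi\in C^\infty(\Omega)$ satisfying \eqref{eq:main} with $g=S^\beta u$. Here $\beta$ does not depend on $u$ or $\eps$.
\end{enumerate}
In particular, bounded solutions are $\eps$-approximable for every $\eps\in(0,1)$, with $C_\eps\lesssim1/\eps$. Parts (a) and (b) also hold if CME is replaced by $\eps_0$-approximability of bounded solutions for one $\eps_0<1$.
\end{theorem}

Part (a) has the form of Dahlberg's estimate for harmonic functions in Lipschitz domains \cite{Dah}. In $L^p$, the order $1/\eps$ was obtained in \cite{HR} for dyadic martingales, but not for solutions. For general $L$, we do not prove that approximability implies CME, and (b) gives bounds by $\|N_*u\|_p$ only when $\|Su\|_p\lesssim\|N_*u\|_p$ is known.

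For the Laplacian we do have a full converse. Bortz and Tapiola \cite{BT} deduced uniform rectifiability from approximability in $L^p$ when $n\ge2$, $p>n/(n-1)$ and $\eps$ is small enough. All three restrictions can be dropped.

\begin{theorem}\label{thm:char}
Let $E\subset\R^{n+1}$ be $n$-ADR, let $\Omega=\R^{n+1}\setminus E$ and let $\alpha>1$. The following are equivalent.
\begin{enumerate}
\item[1)] $E$ is UR.
\item[2)] Bounded harmonic functions are $\eps$-approximable for some $\eps\in(0,1)$.
\item[3)] There are $p\in(0,\infty)$, $\eps\in(0,1)$ and $C$ such that every harmonic $u$ with $N_*^\alpha u\in L^p$ admits $\varphi\in BV_{\mathrm{loc}}(\Omega)$ with
\[
 \|N_*^\alpha(u-\varphi)\|_p\le\eps\|N_*^\alpha u\|_p,\qquad
 \min\{\|\Ac^\alpha(\nabla\varphi)\|_p,\|\Cc(\nabla\varphi)\|_p\}\le C\|N_*^\alpha u\|_p.
\]
\item[4)] The property in 3) holds for all $p\in(0,\infty)$ and all $\eps\in(0,1)$, with $C=C_p/\eps$.
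\end{enumerate}
\end{theorem}

The constructions in \cite{HMM1,HT,BPTT} follow $u$ along connected subdomains and use an $N\lesssim S$ estimate there. We have no such subdomains, so we work with the \emph{values} of $u$. Near a given place and scale there are only boundedly many Whitney balls. Where $u$ has little energy, a value taken at one scale is still nearly attained at smaller scales, with high probability for elliptic measure. New values are therefore rare (Lemma \ref{lem:key}). This yields large stopping time regions in which $u$ stays close to a short list of numbers, and we obtain $\varphi$ by rounding $u$ to that list.

Several ingredients are borrowed. The condition in Section \ref{sec:G} is due to Garnett \cite{Gar2} and comes from the argument of \cite{GMT}. Generation cubes and the separate treatment of balls with large oscillation go back to \cite{Gar1,HMM1}. A variable tolerance is used in \cite{HR,HT}, and our summation over its levels is modelled on the atomic decomposition of tent spaces \cite{CMS}. The rigidity of martingales that take boundedly many values at each time is a known theme for finite Markov chains \cite{Son}, although we use no result from that theory.

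\subsection{Notation}

We write $\sigma\coloneqq\mathcal H^n|_E$, $\Delta(x,r)\coloneqq B(x,r)\cap E$ and $\|\cdot\|_p\coloneqq\|\cdot\|_{L^p(\sigma)}$. For $X\in\Omega$, we fix a nearest point $\hat X\in E$. \emph{Structural constants} depend only on $n$, the ADR and ellipticity constants, the apertures and the constants in the hypotheses. They never depend on $u$, on $t$, or on the parameter $\eps$ in \eqref{eq:main}. The symbols $c$, $C$, $\lesssim$ and $\approx$ refer to structural constants. A \emph{solution} is a continuous weak solution of $Lu=0$.

\subsection{ADR and UR sets}\label{sec:adr}

A closed set $E$ is \emph{$n$-ADR} if $\sigma(\Delta(x,r))\approx r^n$ for $x\in E$ and $0<r<\diam E$. It is \emph{UR} if, in addition, a fixed proportion of each such $\Delta(x,r)$ lies in the image of an $n$-dimensional ball of radius $r$ under a map with uniformly bounded Lipschitz constant. We use the following theorem from \cite[Theorem 1.1]{HMM1} (for $n=1$, see \cite[Theorem 1.1]{GMT} and the comment after it).

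\begin{theorem}\label{thm:HMM}
If $E$ is UR, then the Laplacian satisfies CME in $\R^{n+1}\setminus E$, with a constant depending only on $n$ and the UR constants.
\end{theorem}

\subsection{Dyadic cubes}

Let $\D=\bigcup_{k\in\Z}\D_k$ be the David--Semmes cubes on $E$ \cite{DS}. The $\D_k$ are nested partitions of $E$, and for $Q\in\D_k$ we have $\diam Q\lesssim\ell(Q)\coloneqq2^{-k}$. If $\ell(Q)\lesssim\diam E$, then $\sigma(Q)\approx\ell(Q)^n$ and, for $0<\tau<1$,
\begin{equation}\label{eq:thin}
 \sigma(\{x\in Q\colon\dist(x,E\setminus Q)\le\tau\ell(Q)\})
 +\sigma(\{x\notin Q\colon\dist(x,Q)\le\tau\ell(Q)\})\lesssim\tau^c\sigma(Q).
\end{equation}
If $E$ is bounded, we put $\D_k=\{E\}$ at all sufficiently coarse scales. Cubes of different generations are regarded as different, and $Q\subset R$ means that $Q$ is $R$ or a descendant of $R$. A cube is \emph{large} if $\ell(Q)>\diam E$. The sum of $\ell(Q)^n$ over the large cubes with $\ell(Q)\le r$ is $\lesssim r^n$. By \eqref{eq:thin}, the \emph{boundary layer}
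\[
 \partial R\coloneqq\{Q\subset R\colon Q=R\text{ or }\dist(Q,E\setminus R)\le3\ell(Q)\}
\]
satisfies
\begin{equation}\label{eq:layer}
 \sum_{Q\in\partial R}\ell(Q)^n\lesssim\ell(R)^n.
\end{equation}

We need two standard forms of the John--Nirenberg lemma. Let $\mu_Q\ge0$ be indexed by the cubes with $\ell(Q)\lesssim\diam E$, and let $h_R\coloneqq\sum_{Q\subset R}\mu_Q1_Q$.
\begin{enumerate}
\item[(J1)] If $\int h_R\,d\sigma\lesssim\sigma(R)$ for all $R$, then $\int(\sum_Q\mu_Q1_Q)^q\,d\sigma\lesssim_q\sigma(\bigcup_{\mu_Q\ne0}Q)$ for all $q\in(0,\infty)$.
\item[(J2)] If $\mu_Q\le C$ for all $Q$, and $\sigma(\{h_R>H\})\le(1-\theta)\sigma(R)$ for all $R$, then $\int h_R\,d\sigma\le\theta^{-1}(H+C)\sigma(R)$ for all $R$.
\end{enumerate}

\subsection{Whitney balls}

Let $\Xc\subset\Omega$ be a maximal set such that the balls $B(X,\delta(X)/100)$, $X\in\Xc$, are disjoint, and put
\[
 B_X\coloneqq B(X,\delta(X)/20),\qquad \Delta_X\coloneqq\Delta(\hat X,\delta(X)).
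\]
The balls $\frac12B_X$ cover $\Omega$, and the balls $8B_X$ have bounded overlap. We fix a smooth partition of unity $\{\psi_X\}$ with $\psi_X$ supported in $B_X$ and $|\nabla\psi_X|\lesssim1/\delta(X)$. Points $X,X'\in\Xc$ are \emph{adjacent} if $\overline{B_X}\cap\overline{B_{X'}}\ne\emptyset$. In that case $\delta(X')\le\frac{21}{19}\delta(X)$, $|X-X'|\le\delta(X)/9$ and $|\hat X-\hat X'|\le3\delta(X)$.

Given a solution $u$, we set
\[
 o_X\coloneqq C\Big(\delta(X)^{1-n}\iint_{4B_X}|\nabla u|^2\Big)^{1/2}.
\]
By the Moser and Poincar\'e inequalities, we can fix $C$ so that the oscillation of $u$ on $2\overline{B_X}$ is at most $o_X$. Caccioppoli's inequality gives $o_X\lesssim\sup_{8B_X}|u|$.

Let $Q(X)$ be the cube containing $\hat X$ with $\delta(X)\le\ell(Q(X))<2\delta(X)$. For $Q\in\D$ we define
\begin{equation}\label{eq:W}
 W(Q)\coloneqq\{X\in\Xc\colon\delta(X)\ge\ell(Q)/K_2,\ \dist(X,Q)\le K_2\ell(Q)\},\qquad
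 a_Q^2\coloneqq\sum_{X\in W(Q)}o_X^2.
\end{equation}
The structural constant $K_2$ is fixed in the proof of Lemma \ref{lem:half}. We take it so large that $W(Q(X))$ contains every point adjacent to $X$. Each $W(Q)$ has boundedly many points, and each $X$ lies in boundedly many of the sets $W(Q)$.

\subsection{Elliptic measure}

We refer to \cite{HKM} for the basic potential theory of $L$, and we extend $A$ by the identity outside $\Omega$. Let $\omega^Y$ be the elliptic measure. For unbounded $\Omega$, it is the increasing limit of the elliptic measures of $\Omega\cap B(0,R)$, restricted to $E$. Thus $\omega^Y(E)\le1$, and $Y\mapsto\omega^Y(F)$ is a solution for every Borel set $F$.

The ADR property implies the capacity density condition, and hence the boundary H\"older estimate. That is, let $x\in E$ and $r\le\diam E$, and let $0\le h\le1$ be a solution in $\Omega\cap B(x,r)$ that vanishes continuously on $\Delta(x,r)$. Then
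\begin{equation}\label{eq:holder}
 h(Y)\lesssim(|Y-x|/r)^c.\qquad\text{In particular,}\quad 1-\omega^Y(\Delta(x,r))\lesssim(|Y-x|/r)^c.
\end{equation}

\begin{lemma}\label{lem:decay}
For every $\theta>0$ there is $C_\theta$ such that $\omega^Y(\Delta(x,\rho))\le\theta$ whenever $C_\theta\rho\le\min\{|Y-x|,\diam E\}$.
\end{lemma}

\begin{proof}
Extend $h(Y)=\omega^Y(\Delta(x,\rho))$ by zero. It is then a subsolution outside $\overline{B(x,\rho)}$. For $s\ge2\rho$, let $m(s)$ be its maximum on $\partial B(x,s)$. By the maximum principle in the exhausting sets, $h\le m(s)$ outside $B(x,s)$.

If $Cs\le\diam E$, the ADR property gives $y\in E$ with $2s\le|y-x|\le Cs$. By \eqref{eq:holder}, $h\le m(s)/2$ on $B(y,cs)$. The weak Harnack inequality for $m(s)-h$ in the annulus $s<|Y-x|<4Cs$ now gives $m(2Cs)\le(1-c)m(s)$. Iterating this proves the lemma.
\end{proof}

\section{Garnett's packing condition}\label{sec:G}

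The hypotheses of Theorem \ref{thm:L} enter the construction only through the following property. It was introduced for harmonic measure in \cite[Theorem 1.2]{Gar2}.

\begin{defin}
A finite set $\Pc\subset\Omega$ is \emph{$\kappa$-singular} if there are disjoint Borel sets $F_P\subset E$ with $\omega^P(F_P)\ge1-\kappa$ for all $P\in\Pc$. We say that \emph{condition (G)} holds if there are $\kappa\in(0,1)$ and $C$ such that
\[
 \sum_{P\in\Pc}\delta(P)^n\le Cr^n
\]
for every $\kappa$-singular set $\Pc\subset B(x,r)$ with $x\in E$ and $r\le\diam E$.
\end{defin}

As in \cite{BT}, we test solutions on two balls along the segment from $P$ to $\hat P$.

\begin{lemma}\label{lem:test}
Let $\theta\in(0,\frac12)$. There are $\tau,\kappa\in(0,1)$ with the following property. For $P\in\Omega$ with $\delta(P)\le\diam E$, put
\[
 V_P\coloneqq B(P,(1-\tau)\delta(P)),\quad U_P^-\coloneqq B(P,\tau\delta(P)),\quad
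 U_P^+\coloneqq B(\hat P+2\tau(P-\hat P),\tau\delta(P)).
\]
If $\omega^P(F)\ge1-\kappa$, then $\omega^Y(F)\ge1-\theta$ on $V_P$, and $F$ is a disjoint union $F^+\cup F^-$ with $\omega^Y(F^\pm)\ge1-2\theta$ on $U_P^\pm$. In particular, the balls $V_P$ of a $\kappa$-singular set are disjoint.
\end{lemma}

\begin{proof}
Let $\Delta\coloneqq\Delta(\hat P,\delta(P)/(2C_\theta))$. By Lemma \ref{lem:decay}, $\omega^Y(\Delta)\le\theta$ on $B(P,\delta(P)/2)$. By \eqref{eq:holder}, we may choose $\tau<\frac12$ so that $\omega^Y(\Delta)\ge1-\theta$ on $U_P^+$. Harnack's inequality for $1-\omega^Y(F)$ in $B(P,\delta(P))$ then provides $\kappa$. Take $F^+=F\cap\Delta$ and $F^-=F\setminus\Delta$.
\end{proof}

Since $U_P^\pm\subset V_P$, Poincar\'e's inequality gives, for $\varphi\in BV_{\mathrm{loc}}(\Omega)$,
\begin{equation}\label{eq:poincare}
 \big|\langle\varphi\rangle_{U_P^+}-\langle\varphi\rangle_{U_P^-}\big|\lesssim_\tau\delta(P)^{-n}\iint_{V_P}|\nabla\varphi|,
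\end{equation}
where the brackets denote averages.

\begin{lemma}\label{lem:G}
Condition (G) holds if $L$ satisfies CME, and also if bounded solutions are $\eps_0$-approximable for some $\eps_0<1$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:test} with $\theta=(1-\eps_0)/8$, where $\eps_0\coloneqq0$ in the first case. Given a $\kappa$-singular set $\Pc\subset B(x,r)$, let
\[
 u(Y)\coloneqq\sum_{P\in\Pc}\big(\omega^Y(F_P^+)-\omega^Y(F_P^-)\big).
\]
Then $|u|\le1$, and $\pm u\ge1-4\theta$ on $U_P^\pm$. In the first case, \eqref{eq:poincare} and the Cauchy--Schwarz inequality give $\iint_{V_P}|\nabla u|^2\delta\gtrsim\delta(P)^n$. In the second case, the two averages of an $\eps_0$-approximant $\varphi$ differ by at least $2-8\theta-2\eps_0=1-\eps_0$, so $\iint_{V_P}|\nabla\varphi|\gtrsim\delta(P)^n$. In both cases we sum over the disjoint balls $V_P\subset B(x,2r)$.
\end{proof}

\begin{lemma}\label{lem:overlap}
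Assume (G). Let $\Pc\subset\Omega\cap B(x,r)$ be finite, with $r\le\diam E$. Suppose that $\omega^P(F_P)\ge1-\kappa/2$ for all $P\in\Pc$ and that $\sum_P1_{F_P}\le N$, where $N\ge1$. Then $\sum_P\delta(P)^n\lesssim Nr^n$.
\end{lemma}

\begin{proof}
Select each $P$ independently with probability $q=\kappa/(4N)$. Let $F_P'$ be the part of $F_P$ that lies in no $F_{P'}$ with $P'\ne P$ selected. The expectation of $\omega^P(F_P\setminus F_P')$ is at most $qN=\kappa/4$. Hence, with probability at least $q/2$, the point $P$ is selected and $\omega^P(F_P')\ge1-\kappa$. The points with these two properties always form a $\kappa$-singular set. Apply (G) and take expectations.
\end{proof}

\section{Points with separated values}

Throughout Sections \ref{sec:sep}--\ref{sec:construction} we assume (G) and fix a solution $u$.

\subsection{A comparison principle}\label{sec:sep}

\begin{lemma}\label{lem:comparison}
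Let $\Yc\subset\Xc$ be finite, with $\delta(X)\le\diam E$ for all $X\in\Yc$, and let $D\coloneqq\bigcup_{X\in\Yc}B_X$. Let $a\in\R$ and let $h$ be a solution in $\Omega$ such that
\[
 h(Y)\le(u(X)-a)^2\qquad\text{whenever }X\in\Yc\text{ and }Y\in\partial D\cap\overline{B_X}.
\]
Then, for all $Y\in D$,
\[
 h(Y)\le2(u(Y)-a)^2+C\sum_{X\in\Yc}o_X^2\,\omega^Y(\Delta_X).
\]
\end{lemma}

\begin{proof}
Fix $X\in\Yc$. Let $e_X$ be the elliptic measure of $\partial B_X$ in $\Omega\setminus\overline{B_X}$, extended by $1$ on $\overline{B_X}$. This is a continuous supersolution in $\Omega$.

At a suitable point $\hat X+c(X-\hat X)$, estimate \eqref{eq:holder} gives $e_X\le\frac12$ and $\omega^Y(\Delta_X)\ge\frac12$. We apply Harnack's inequality to $1-e_X$ in $B(X,\delta(X))\setminus\overline{B_X}$, and to $\omega^Y(\Delta_X)$ in $B(X,\delta(X))$. This gives a structural constant $c_0\le\frac12$ such that
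\[
 e_X\le1-c_0\ \text{ on }\partial(2B_X),\qquad \omega^Y(\Delta_X)\ge c_0\ \text{ on }\overline{B_X}.
\]
By the maximum principle, $e_X(Y)\le c_0^{-1}\omega^Y(\Delta_X)$ in $\Omega$.

The function $\zeta\coloneqq(u-u(X))^2$ is a subsolution, and $\zeta\le o_X^2$ on $2\overline{B_X}$. Put $m\coloneqq o_X^2/c_0$ and
\[
 v_X\coloneqq\min\{m-\zeta,\ me_X\}\ \text{ in }2B_X,\qquad v_X\coloneqq me_X\ \text{ in }\Omega\setminus2B_X.
\]
On $\partial(2B_X)$ we have $me_X\le m-o_X^2\le m-\zeta$. By the pasting lemma \cite[Chapter 7]{HKM}, $v_X$ is a continuous supersolution in $\Omega$. Moreover,
\[
 0\le v_X(Y)\lesssim o_X^2\,\omega^Y(\Delta_X)\ \text{ in }\Omega,\qquad v_X=m-\zeta\ge\zeta\ \text{ on }\overline{B_X}.
\]

Now let $\Phi\coloneqq2(u-a)^2+2\sum_{X\in\Yc}v_X-h$. In $B_X$, the function $(u-a)^2+v_X$ is an affine function of $u$, hence a solution. So $\Phi$ is a supersolution in each $B_X$, and therefore in $D$. On $\partial D\cap\overline{B_X}$,
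\[
 \Phi\ge2(u-a)^2+2(u-u(X))^2-(u(X)-a)^2\ge0.
\]
The minimum principle gives $\Phi\ge0$ in $D$.
\end{proof}

\subsection{The packing estimate}

Let $\kappa$ be as in (G) and put $\kappa'\coloneqq\kappa/10$. Using \eqref{eq:holder} and Lemma \ref{lem:decay}, we fix $K_0\ge2$ and then $K_1\ge4(K_0+1)$ so that, for $x\in E$,
\begin{align}
 \omega^Y(\Delta(x,K_0s))&\ge1-\kappa'&&\text{if }|Y-x|\le2s\text{ and }K_0s\le\diam E,\label{eq:K0}\\
 \omega^Y(\Delta(x,K_0s))&\le\tfrac12&&\text{if }|Y-x|\ge K_1s/2\text{ and }K_1s\le\diam E.\label{eq:K1}
\end{align}
We write $\Delta_X^*\coloneqq\Delta(\hat X,K_0\delta(X))$.

A set $\Pc\subset\Xc$ is \emph{$t$-separated} if $|u(P)-u(P')|\ge2t$ for all distinct $P,P'\in\Pc$ with $\Delta_P^*\cap\Delta_{P'}^*\ne\emptyset$. It is \emph{$\Lambda$-Carleson} if $\sum_{P\in\Pc\cap B(x,s)}\delta(P)^n\le\Lambda s^n$ for all $x\in E$ and $s>0$.

The next lemma is the core of the paper. Its point is that the first term on the right does not involve $\Lambda$.

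\begin{lemma}\label{lem:key}
Let $x_0\in E$ and $K_0K_1r\le\diam E$. Let $\Pc\subset\Xc\cap B(x_0,r)$ be finite, $t$-separated and $\Lambda$-Carleson. Say that $X\in\Xc$ lies \emph{above} $P$ if
\[
 |X-x_0|\le K_1r\qquad\text{and}\qquad\delta(P)+|X-P|\le K_1\delta(X),
\]
and let $\Pc^*$ be the set of points that lie above some $P\in\Pc$. Then
\[
 \sum_{P\in\Pc}\delta(P)^n\lesssim r^n+\frac{\Lambda}{t^2}\sum_{X\in\Pc^*}o_X^2\,\delta(X)^n.
\]
\end{lemma}

\begin{proof}
For $\Pc'\subset\Pc$, write $m(\Pc')\coloneqq\sum_{P\in\Pc'}\delta(P)^n$. We may assume that $\Pc\ne\emptyset$. The proof has three parts.

\textbf{Part 1: Removing high density.} Let $\nu\coloneqq\sum_{P\in\Pc}\delta(P)^n\omega^P$ and $\Lambda'\coloneqq2(4K_1)^n\Lambda$. Call a point $X$ of the finite set $\Pc^*$ \emph{heavy} if $\nu(\Delta_X)>\Lambda'\delta(X)^n$. Let $\Pc_1$ be the set of those $P\in\Pc$ above which there is no heavy point.

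The closed balls $\overline{B}(X,K_1\delta(X))$ with $X$ heavy cover $\Pc\setminus\Pc_1$. By Vitali's lemma, there is a disjoint subfamily, with centers $X_i$, whose triples still cover this set. The triples lie in the balls $B(\hat X_i,4K_1\delta(X_i))$, and the sets $\Delta_{X_i}$ are disjoint. Hence
\[
 m(\Pc\setminus\Pc_1)\le\Lambda(4K_1)^n\sum_i\delta(X_i)^n\le\tfrac12\nu(E)\le\tfrac12m(\Pc).
\]
It therefore suffices to estimate $m(\Pc_1)$.

\textbf{Part 2: Sets with bounded overlap.} Define the positive, $K_1^{-1}$-Lipschitz function
\[
 d(Y)\coloneqq K_1^{-1}\min_{P\in\Pc_1}\big(\delta(P)+|Y-P|\big),
\]
and let
\[
 \Yc\coloneqq\{X\in\Xc\colon|X-x_0|\le K_1r,\ \delta(X)\ge d(X)\}.
\]
These are exactly the points that lie above some $P\in\Pc_1$. So $\Pc_1\subset\Yc\subset\Pc^*$, and no point of $\Yc$ is heavy. Call $X\in\Yc$ \emph{low} if $\delta(X)\le2d(X)$. For $P\in\Pc_1$, put
\[
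 G_P\coloneqq\bigcup\{\Delta_X^*\colon X\text{ is low and }|u(X)-u(P)|<t\},\qquad F_P\coloneqq G_P\cap\Delta_P^*.
\]

We claim that $\sum_P1_{F_P}\le N$ for a structural constant $N$. Fix $x\in E$. If $X$ is low and $x\in\Delta_X^*$, then $|x-X|\le2(K_0+1)d(X)$, so $|d(x)-d(X)|\le d(X)/2$. Thus $\delta(X)\approx d(x)$ and $|X-x|\lesssim d(x)$, and the number of such $X$ is at most a structural constant $N$. For each $P$ with $x\in F_P$, the value $u(P)$ is at distance less than $t$ from one of these $N$ numbers $u(X)$. But the values $u(P)$ are at least $2t$ apart, because all the corresponding balls $\Delta_P^*$ contain $x$. The claim follows.

\textbf{Part 3: Most of these sets have large elliptic measure.} Let $D\coloneqq\bigcup_{X\in\Yc}B_X$. Fix $P\in\Pc_1$ and consider the solution
\[
 h(Y)\coloneqq t^2\Big(2\omega^Y(\Delta(x_0,K_0r))-1-\omega^Y(G_P)-\kappa'\Big)\le t^2.
\]
We check the hypothesis of Lemma \ref{lem:comparison} with $a=u(P)$. Let $X\in\Yc$ and $Y\in\partial D\cap\overline{B_X}$. Then $Y\in B_{X'}$ for some $X'\in\Xc\setminus\Yc$, and there are two cases.
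\begin{enumerate}
\item[$\bullet$] If $|X'-x_0|>K_1r$, then $|Y-x_0|\ge K_1r/2$, and $h(Y)\le0$ by \eqref{eq:K1}.
\item[$\bullet$] If $\delta(X')<d(X')$, then $\delta(X)\le\frac{21}{19}(d(X)+\delta(X)/9)$, so $X$ is low. If $|u(X)-u(P)|<t$, then $\Delta_X^*\subset G_P$, and $h(Y)\le0$ by \eqref{eq:K0}. Otherwise $h(Y)\le t^2\le(u(X)-u(P))^2$.
\end{enumerate}
We apply Lemma \ref{lem:comparison} at $Y=P$. By \eqref{eq:K0}, both $\Delta(x_0,K_0r)$ and $\Delta_P^*$ have $\omega^P$-measure at least $1-\kappa'$. We obtain
\[
 1-\omega^P(F_P)\le4\kappa'+\eta_P,\qquad\text{where }\ \eta_P\coloneqq\frac{C}{t^2}\sum_{X\in\Yc}o_X^2\,\omega^P(\Delta_X).
\]

Let $\Pc_2\coloneqq\{P\in\Pc_1\colon\eta_P\le\kappa'\}$. By Part 2 and Lemma \ref{lem:overlap}, $m(\Pc_2)\lesssim r^n$. Since no point of $\Yc$ is heavy,
\[
 \kappa'\,m(\Pc_1\setminus\Pc_2)\le\sum_{P\in\Pc_1}\delta(P)^n\eta_P
 \le\frac C{t^2}\sum_{X\in\Yc}o_X^2\,\nu(\Delta_X)
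 \le\frac{C\Lambda'}{t^2}\sum_{X\in\Pc^*}o_X^2\,\delta(X)^n.\qedhere
\]
\end{proof}

\section{Generation cubes}

A \emph{tolerance} is a function $\lambda\colon\D\to\{0\}\cup2^\Z$ such that $\lambda(Q)\ge\lambda(Q')$ whenever $Q\subset Q'$, and $a_Q=0$ whenever $\lambda(Q)=0$. We write $\lambda_X\coloneqq\lambda(Q(X))$ and, for $t\in2^\Z$,
\[
 \Ec_t(Q_0)\coloneqq\sum_{Q\subset Q_0,\ \lambda(Q)=t}a_Q^2\,\ell(Q)^n.
\]
In this section we prove a discrete version of the approximation theorem.

\begin{proposition}\label{prop:discrete}
For every tolerance $\lambda$ there are numbers $c_X$, $X\in\Xc$, and a collection $\Bc$ of cubes with $\lambda(Q)>0$ that have the following properties.
\begin{enumerate}
\item[(a)] $|c_X-u(X)|\lesssim\lambda_X$.
\item[(b)] If $X$ and $X'$ are adjacent, then at least one of the following holds:
\begin{enumerate}
\item[(b1)] $c_X=c_{X'}$, $o_X\le\lambda_X$ and $o_{X'}\le\lambda_{X'}$;
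\item[(b2)] some $Q\in\{Q(X),Q(X')\}$ belongs to $\Bc$ and has $\lambda(Q)=\max\{\lambda_X,\lambda_{X'}\}$.
\end{enumerate}
\item[(c)] For all $Q_0\in\D$ and $t\in2^\Z$,
\[
 \sum_{Q\in\Bc,\ Q\subset Q_0,\ \lambda(Q)=t}\ell(Q)^n\lesssim\ell(Q_0)^n+t^{-2}\Ec_t(Q_0).
\]
\end{enumerate}
\end{proposition}

We work below a top scale $\ell_0\in2^\Z$. If $E$ is bounded, we take $\ell_0\approx c\diam E$ for a small structural constant $c$. If $E$ is unbounded, $\ell_0$ is arbitrary and will tend to infinity at the end.

Let $R$ be a cube with $\ell(R)\le\ell_0$ and $t\coloneqq\lambda(R)>0$, and let $\Tc\coloneqq\{Q\subset R\colon\lambda(Q)=t\}$. By monotonicity, $\Tc$ contains every cube that lies between one of its members and $R$. We go through the points $X\in\Xc$ with $Q(X)\in\Tc$, in order of non-increasing $\ell(Q(X))$. We \emph{keep} $X$ unless some previously kept $P$ satisfies
\[
 \Delta_P^*\cap\Delta_X^*\ne\emptyset\qquad\text{and}\qquad|u(P)-u(X)|<2t.
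\]
The kept points form a $t$-separated set.

A kept point $P$ \emph{marks} $Q\in\Tc$ if $\ell(Q)=\ell(Q(P))$ and $\dist(\hat P,Q)\le2K_0\ell(Q)$. Each point marks boundedly many cubes, and each cube is marked by boundedly many points. The selection rule has the following consequence:
\begin{equation}\label{eq:list}
 \text{if }Q(X)\in\Tc,\text{ then }|u(X)-u(P)|<2t\text{ for some }P\text{ that marks a cube }Q\supset Q(X).
\end{equation}
Indeed, let $P$ be $X$ itself if $X$ was kept, and otherwise a point that caused its rejection. Let $Q\supset Q(X)$ have side length $\ell(Q(P))$. Then $Q\in\Tc$ and $\dist(\hat P,Q)\le|\hat P-\hat X|\le2K_0\ell(Q)$.

The \emph{rank} of a marked cube is the number of marked cubes that contain it, including itself. For an integer $H\ge2$, we define
\begin{align*}
 \Mc(R)&\coloneqq\{\text{marked cubes of rank at most }H\},\\
 \Fc(R)&\coloneqq\{\text{marked cubes of rank }H\},\\
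 \Tc(R)&\coloneqq\{Q\in\Tc\colon Q\text{ is not strictly contained in a cube of }\Fc(R)\}.
\end{align*}

\begin{lemma}\label{lem:half}
There are structural choices of $K_2$ and $H$ for which
\[
 \sum_{Q\in\Fc(R)}\sigma(Q)\le\frac12\sigma(R)+\frac C{t^2}\sum_{Q\in\Tc(R)}a_Q^2\,\ell(Q)^n.
\]
\end{lemma}

\begin{proof}
In this proof, implicit constants do not depend on $H$. Let $\Pc$ be a finite set of points, each of which marks a cube $Q_P\in\Mc(R)$. Then $\Pc\subset B(x_0,r)$ with $x_0\in R$ and $r\approx\ell(R)$. Our choice of $\ell_0$ ensures that $K_0K_1r\le\diam E$. The cubes of $\Mc(R)$ have overlap at most $H$, so $\Pc$ is $CH$-Carleson.

Suppose that $X$ lies above $P\in\Pc$. Then $\ell(Q_P)\lesssim\delta(X)\lesssim\ell(R)$. Hence there is a cube $Q$ with $Q_P\subset Q\subset R$ and $\ell(Q)\approx\delta(X)$. This cube belongs to $\Tc(R)$, and $\dist(X,Q)\lesssim\ell(Q)$. We fix $K_2$, independently of $H$, so that these bounds imply $X\in W(Q)$.

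Now apply Lemma \ref{lem:key}, and let $\Pc$ exhaust the points that mark cubes of $\Mc(R)$. Every point of a cube in $\Fc(R)$ lies in $H$ cubes of $\Mc(R)$, so
\[
 H\sum_{Q\in\Fc(R)}\sigma(Q)\le\sum_{Q\in\Mc(R)}\sigma(Q)\le C\sigma(R)+\frac{CH}{t^2}\sum_{Q\in\Tc(R)}a_Q^2\,\ell(Q)^n.
\]
It remains to choose $H\ge2C$.
\end{proof}

We now iterate the construction. For each $t\in2^\Z$, the maximal cubes of $\{Q\colon\ell(Q)\le\ell_0,\ \lambda(Q)=t\}$ are called \emph{roots}. If $R$ is a root, then the cubes of $\Fc(R)$ are also roots, and we start the selection afresh in each of them. A cube belongs to $\Tc(R)$ for at most two roots $R$. The collection $\Gc$ of \emph{generation cubes} consists of
\begin{enumerate}
\item[$\bullet$] all roots $R$, together with the cubes of $\Mc(R)$;
\item[$\bullet$] all cubes with $\ell(Q)>\ell_0$ or $\lambda(Q)=0$.
\end{enumerate}
Let $\pi Q$ be the smallest generation cube that contains $Q$. Note that $\lambda(\pi Q)=\lambda(Q)$.

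\begin{lemma}\label{lem:generation}
Let $t\in2^\Z$ and $Q_0\in\D$. If $E$ is unbounded, assume that $\ell(Q_0)\le\ell_0$. Then
\[
 \sum_{G\in\Gc,\ G\subset Q_0,\ \lambda(G)=t}\ell(G)^n\lesssim\ell(Q_0)^n+t^{-2}\Ec_t(Q_0).
\]
\end{lemma}

\begin{proof}
Cubes with $\ell(G)>\ell_0$ occur in the sum only if $\ell_0\approx\diam E$, and then they contribute $\lesssim\ell(Q_0)^n$.

Let $\Rc_0$ consist of the maximal roots $R\subset Q_0$ with $\lambda(R)=t$. Put $\Rc_{i+1}\coloneqq\bigcup_{R\in\Rc_i}\Fc(R)$ and $m_i\coloneqq\sum_{R\in\Rc_i}\sigma(R)$. Summing Lemma \ref{lem:half} gives
\[
 \sum_{i=1}^{j+1}m_i\le\frac12\sum_{i=0}^jm_i+Ct^{-2}\Ec_t(Q_0)\qquad\text{for every }j.
\]
Each $m_i$ is at most $\sigma(Q_0)$, so we may absorb and get $\sum_im_i\lesssim\sigma(Q_0)+t^{-2}\Ec_t(Q_0)$. The collections $\Mc(R)$ of these roots contribute at most $H\sum_im_i$. Any remaining cube lies in $\Mc(R)$ for a root $R\supsetneq Q_0$ with $Q_0\in\Tc(R)$. There are at most two such roots, and each contributes at most $H\sigma(Q_0)$.
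\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:discrete}]
\textbf{The numbers $c_X$.} If $\lambda_X=0$ or $\ell(Q(X))>\ell_0$, let $c_X\coloneqq u(X)$. Otherwise, put $G\coloneqq\pi Q(X)$ and $t\coloneqq\lambda_X$, and let $R$ be the smallest root containing $G$. With reference to the selection made in $R$, define
\[
 V(G)\coloneqq\{u(P)\colon P\text{ marks a cube that contains }G\}.
\]
The cube $Q(X)$ lies in no member of $\Fc(R)$. So the marked cubes containing it have rank less than $H$, belong to $\Gc$, and contain $G$. It follows that $\#V(G)\lesssim H\lesssim1$ and, by \eqref{eq:list}, that $\dist(u(X),V(G))<2t$.

Let $c_X$ be the left endpoint of the component of $\{y\in\R\colon\dist(y,V(G))<3t\}$ that contains $u(X)$. This component has length at most $6t\,\#V(G)$, which gives (a).

\textbf{The collection $\Bc$.} Let
\[
 \Bc\coloneqq\{Q\colon\lambda(Q)>0,\text{ and either }Q\in\partial(\pi Q)\text{ or }a_Q\ge\lambda(Q)/2\}.
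\]
We prove (c) for $Q_0$ as in Lemma \ref{lem:generation}. The cubes with $a_Q\ge t/2$ contribute at most $4t^{-2}\Ec_t(Q_0)$. The cubes $Q\in\partial(\pi Q)$ with $\pi Q\subset Q_0$ are controlled by \eqref{eq:layer} and Lemma \ref{lem:generation}. The remaining cubes lie in $\partial Q_0$, and \eqref{eq:layer} applies again.

\textbf{Proof of (b).} Let $Q=Q(X)$ and $Q'=Q(X')$, and assume that $t\coloneqq\lambda(Q)\ge\lambda(Q')$. If $t=0$, then $o_X=o_{X'}=0$ and (b1) holds. So let $t>0$.

Suppose first that $\pi Q=\pi Q'$. If $Q\in\Bc$, then (b2) holds. Otherwise $\ell(Q)\le\ell_0$ and $o_X,o_{X'}\le a_Q<t/2$, so $|u(X)-u(X')|<t$. The interval between $u(X)$ and $u(X')$ then lies in a single component of the set above, and (b1) holds.

Suppose next that $\pi Q\ne\pi Q'$. If $\lambda(Q')<t$, then $Q'\not\subset\pi Q$ by monotonicity. If $\lambda(Q')=t$, note that the inclusions $Q'\subset\pi Q$ and $Q\subset\pi Q'$ together would force $\pi Q=\pi Q'$. After exchanging $X$ and $X'$ if necessary, we again have $Q'\not\subset\pi Q$. Now either $\ell(Q')>\ell(\pi Q)$, or $Q'$ is disjoint from $\pi Q$. In the first case $Q=\pi Q$, because $\ell(Q')\le2\ell(Q)$. In the second case $\dist(Q,E\setminus\pi Q)\le|\hat X-\hat X'|\le3\ell(Q)$. In both cases $Q\in\partial(\pi Q)$, and (b2) holds.

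\textbf{From local to global.} If $E$ is bounded, the proof is complete. Otherwise, let $\ell_0\to\infty$. By (a) and a diagonal argument, we can pass to a subsequence along which every $c_X$ converges and every $1_\Bc(Q)$ is eventually constant. Properties (a) and (b) pass to the limit, and (c) follows for all $Q_0$ by Fatou's lemma.
\end{proof}

\section{Construction of the approximating function}\label{sec:construction}

\subsection{The function attached to a tolerance}

Let $\lambda$, $c_X$ and $\Bc$ be as in Proposition \ref{prop:discrete}. If $o_X\le\lambda_X$, let $\varphi_X\coloneqq c_X$. If $o_X>\lambda_X$, then $\lambda_X>0$, and we let $\varphi_X$ be a mollification of $u$ such that
\[
 |\varphi_X-u|\le\lambda_X\ \text{ on }B_X,\qquad
 \iint_{B_X}|\nabla\varphi_X|\le\iint_{2B_X}|\nabla u|\lesssim o_X\delta(X)^n\le\frac{o_X^2}{\lambda_X}\delta(X)^n.
\]
In both cases $|\varphi_X-u|\lesssim\lambda_X$ on $B_X$. The function
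\[
 \varphi\coloneqq\sum_{X\in\Xc}\psi_X\varphi_X
\]
is smooth in $\Omega$ and satisfies
\begin{equation}\label{eq:error}
 |u(Y)-\varphi(Y)|\lesssim\max\{\lambda_X\colon Y\in B_X\}.
\end{equation}

On $B_X$ we have
\[
 \nabla\varphi=\sum_{X'}\psi_{X'}\nabla\varphi_{X'}+\sum_{X'}(\varphi_{X'}-\varphi_X)\nabla\psi_{X'},
\]
where only points $X'$ adjacent to $X$ contribute. The difference $\varphi_{X'}-\varphi_X$ vanishes in case (b1), and on $B_X\cap B_{X'}$ it is always $\lesssim\max\{\lambda_X,\lambda_{X'}\}$. Therefore
\begin{equation}\label{eq:gradient}
 \iint_{B_X}|\nabla\varphi|\lesssim\sum_{Q\colon X\in W(Q)}b_Q\,\ell(Q)^n,\qquad
 b_Q\coloneqq\lambda(Q)1_\Bc(Q)+\frac{a_Q^2}{\lambda(Q)},
\end{equation}
with $b_Q\coloneqq0$ if $\lambda(Q)=0$. By Proposition \ref{prop:discrete}(c),
\begin{equation}\label{eq:b}
 \sum_{Q\subset Q_0,\ \lambda(Q)=t}b_Q\,\ell(Q)^n\lesssim t\,\ell(Q_0)^n+t^{-1}\Ec_t(Q_0).
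\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:L}(a)]
Condition (G) holds by Lemma \ref{lem:G}. Let $\lambda$ be constant, equal to the largest power of $2$ not exceeding $ct$. For small $c$, \eqref{eq:error} gives $|u-\varphi|\le t$.

If $B_X$ meets $B(x,r)$ and $X\in W(Q)$, then $Q$ lies in one of boundedly many cubes $Q_0$ with $\dist(x,Q_0)\lesssim\ell(Q_0)\approx r$. For each of these,
\[
 \sum_{Q\subset Q_0}a_Q^2\,\ell(Q)^n\lesssim\iint_{B(x,Cr)\cap\Omega}|\nabla u|^2\delta.
\]
The claim now follows from \eqref{eq:gradient} and \eqref{eq:b}.
\end{proof}

\subsection{Verifying the pointwise and $L^p$ estimates}

Given $\alpha$, fix $K_3$ so that $\diam Q\le K_3\ell(Q)$, and so that $\dist(x,Q)\le K_3\ell(Q)$ whenever $X\in W(Q)$ and $B_X$ meets $\Gamma_\alpha(x)$.

\begin{lemma}\label{lem:control}
Let $g\colon E\to[0,\infty]$ be measurable. Suppose that $s\colon\D\to[0,\infty)$ satisfies the following conditions:
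\begin{enumerate}
\item[(S1)] $s(Q)\ge s(Q')$ whenever $Q\subset Q'$;
\item[(S2)] $\sum_{Q\subset Q_0,\ s(Q)\le t}a_Q^2\,\ell(Q)^n\lesssim t^2\ell(Q_0)^n$ for all $Q_0\in\D$ and $t>0$;
\item[(S3)] $s(Q)\lesssim g(x)$ whenever $\dist(x,Q)\le2K_3\ell(Q)$.
\end{enumerate}
Then for every $\eps\in(0,1)$ there is $\varphi\in C^\infty(\Omega)$ satisfying \eqref{eq:main}.
\end{lemma}

\begin{proof}
Taking $Q_0=Q$ in (S2) shows that $a_Q\lesssim s(Q)$. Let $\lambda(Q)$ be the largest power of $2$ not exceeding $c\eps s(Q)$, or $0$ if $s(Q)=0$. This is a tolerance, and we let $\varphi$ be the corresponding function. For small $c$, \eqref{eq:error} and (S3) give $N_*^\alpha(u-\varphi)\le\eps g$. They also give, for $t\in2^\Z$,
\begin{equation}\label{eq:Ot}
 x\in O_t\coloneqq\{\eps g\ge t\}\qquad\text{if }\lambda(Q)=t\text{ and }\dist(x,Q)\le2K_3\ell(Q).
\end{equation}
If $\lambda(Q)=t$, then $s(Q)\lesssim t/\eps$. So (S2) and \eqref{eq:b} yield
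\begin{equation}\label{eq:b2}
 \sum_{Q\subset Q_0,\ \lambda(Q)=t}b_Q\,\ell(Q)^n\lesssim\eps^{-2}t\,\ell(Q_0)^n.
\end{equation}

\textbf{The Carleson functional.} By \eqref{eq:gradient}, $\iint_{B(x,r)\cap\Omega}|\nabla\varphi|$ is controlled by the sum of $b_Q\ell(Q)^n$ over the cubes with $\ell(Q)+\dist(x,Q)\lesssim r$. Consider first the cubes that are not large. For each $t$, we apply \eqref{eq:b2} to the maximal ones with $\lambda(Q)=t$, which lie in $O_t$ by \eqref{eq:Ot}. The total is at most a constant times
\[
 \eps^{-2}\sum_{t\in2^\Z}t\,\sigma(O_t\cap\Delta(x,Cr))\lesssim\eps^{-1}\int_{\Delta(x,Cr)}g\,d\sigma\lesssim\eps^{-1}r^nMg(x).
\]
A large cube has $b_Q\lesssim\eps^{-1}s(Q)\lesssim\eps^{-1}\inf_Eg$. So the large cubes also contribute $\lesssim\eps^{-1}r^nMg(x)$.

\textbf{The area functional.} For $t\in2^\Z$ and $\ell(R)\le C\diam E$, put
\[
 \mu_R^t\coloneqq\frac{\eps^2}t\sum\{b_Q\colon\lambda(Q)=t,\ \ell(Q)=\ell(R),\ \dist(Q,R)\le K_3\ell(R)\},\qquad
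 h_t\coloneqq\sum_R\mu_R^t1_R.
\]
By \eqref{eq:gradient}, $\Ac^\alpha(\nabla\varphi)\lesssim\eps^{-2}\sum_tt\,h_t$. By \eqref{eq:b2}, the numbers $\mu_R^t$ satisfy the hypothesis of (J1). By \eqref{eq:Ot}, they vanish unless $R\subset O_t$. Hence
\[
 \int h_t^{2p}\,d\sigma\lesssim_p\sigma(O_t).
\]
Fix $x$ with $T\coloneqq\eps g(x)<\infty$. Then $h_t(x)=0$ for $t>T$. For $t\le T$ we use $h_t\le(T/t)^{1/2}+(t/T)^{1/2}h_t^2$ and sum two geometric series to get
\[
 \sum_tt\,h_t(x)\lesssim\eps g(x)+\sup_tt\,h_t(x)^2.
\]
Finally,
\[
 \int\sup_t(t\,h_t^2)^p\,d\sigma\lesssim_p\sum_tt^p\sigma(O_t)\lesssim_p\eps^p\|g\|_p^p,
\]
which gives the last estimate in \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}(b)]
Define
\[
 s_S(Q)\coloneqq\Big(\sum_{Q'\supset Q}a_{Q'}^2\Big)^{1/2}.
\]
Property (S1) is clear. Choose $\beta$ so large that $4B_X\subset\Gamma_\beta(x)$ whenever $X\in W(Q')$ and $\dist(x,Q')\le2K_3\ell(Q')$. Then (S3) holds with $g=S^\beta u$.

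The cubes that contain a given point $y$ form a chain, so $\sum_{Q\ni y,\ s_S(Q)\le t}a_Q^2\le t^2$. Integrating over $Q_0$ gives (S2) for the cubes that are not large. For large cubes we use $a_Q\le t$ and sum a geometric series.

If $g\equiv\infty$, there is nothing to prove. If $g(x)<\infty$ at some point $x$, then $s_S$ is finite on every cube, since all sufficiently high ancestors $Q'$ of a cube satisfy $\dist(x,Q')\le\ell(Q')$. So Lemma \ref{lem:control} applies.
\end{proof}

\subsection{Uniformly rectifiable sets}

Now let $E$ be UR, $\Omega=\R^{n+1}\setminus E$ and $L=-\Delta$. Condition (G) holds by Theorem \ref{thm:HMM} and Lemma \ref{lem:G}. Put $K_4\coloneqq100K_2^2$, define $W'(Q)$ as in \eqref{eq:W} with $4K_4$ in place of $K_2$, and let
\[
 s_N(Q)\coloneqq\sup\{|u(Y)|\colon Y\in B_X,\ X\in W'(Q'),\ Q'\supset Q\}.
\]
To localize the Carleson measure estimate, we enlarge $E$ to another UR set, in the spirit of \cite[Theorem 1.1]{Gar2} and \cite{HMM2}.

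\begin{lemma}\label{lem:N}
The function $s_N$ satisfies (S2).
\end{lemma}

\begin{proof}
Let $\Qc\coloneqq\{Q\colon s_N(Q)\le t\}$, which we may assume to be non-empty. Consider the $1$-Lipschitz function $d(Y)\coloneqq\inf_{Q\in\Qc}(\ell(Q)+\dist(Y,Q))$, and put
\[
 \Yc\coloneqq\{X\in\Xc\colon d(X)\le K_4\delta(X)\},\quad
 \Zc\coloneqq\{Z\in\Yc\colon d(Z)\ge\tfrac12K_4\delta(Z)\},\quad
 D\coloneqq\bigcup_{X\in\Yc}B_X.
\]
Each $X\in\Yc$ belongs to $W'(Q')$ for some $Q'$ that contains a cube of $\Qc$. So $|u|\le t$ in $D$. A point of $\Yc$ that is adjacent to a point of $\Xc\setminus\Yc$ lies in $\Zc$. Hence
\[
 \partial D\subset E'\coloneqq E\cup\bigcup_{Z\in\Zc}\partial B_Z.
\]

Let $Q\in\Qc$ and $X\in W(Q)$. Then $d(X)\le2K_2^2\delta(X)$. If $Z\in\Xc$ and $\overline{B_Z}$ meets $8B_X$, then $d(Z)\le3K_2^2\delta(X)\le6K_2^2\delta(Z)$, so $Z\notin\Zc$. It follows that
\begin{equation}\label{eq:inside}
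 8B_X\subset D\setminus E'.
\end{equation}
In particular $a_Q\lesssim t$, which takes care of the large cubes. We may now assume that $\Qc$ contains a cube that is not large. Then $d\le\delta+2\diam E$, and so $\delta(Z)\le\diam E$ for all $Z\in\Zc$.

We claim that $E'$ is UR with structural constants. If $Z\in\Zc$ and $x\in\Delta_Z$, then $d(x)\approx\delta(Z)$. So the sets $\Delta_Z$ have bounded overlap, and $\Zc$ is $C$-Carleson. This gives the upper ADR bound: a ball of radius $r$ meets boundedly many of the spheres with $\delta(Z)\ge10r$, and the other spheres that it meets have total measure $\lesssim r^n$. For the lower bound and the big pieces of Lipschitz images, consider $B(y,r)$ with $y\in E'$. If $y\in E$, we use $E$. If $y\in\partial B_Z$, we use the sphere $\partial B_Z$ when $r\le4\delta(Z)$, and the set $\Delta(\hat Z,r/2)\subset B(y,r)$ otherwise. This proves the claim.

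The function $u1_D$ is harmonic in $\R^{n+1}\setminus E'$ and bounded by $t$. For $Q\in\Qc$ and $X\in W(Q)$, \eqref{eq:inside} shows that $\dist(\cdot,E')\approx\delta$ on $4B_X$. Theorem \ref{thm:HMM} for $E'$ therefore gives, with $x\in Q_0$,
\[
 \sum_{Q\in\Qc,\ Q\subset Q_0}a_Q^2\,\ell(Q)^n\lesssim\iint_{B(x,C\ell(Q_0))\cap D}|\nabla u|^2\dist(\cdot,E')\lesssim t^2\ell(Q_0)^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:UR}]
The function $s_N$ satisfies (S1). For large $\beta$, it satisfies (S3) with $N_*^\beta u$ in place of $g$. Let $s\coloneqq\min\{s_S,s_N\}$. Since $\{s\le t\}=\{s_S\le t\}\cup\{s_N\le t\}$, this function satisfies (S1)--(S3) with $g=\min\{N_*^\beta u,S^\beta u\}$. As before, $s$ is finite unless $g\equiv\infty$. Apply Lemma \ref{lem:control}.
\end{proof}

\section{From approximability to uniform rectifiability}

In this section we prove Theorem \ref{thm:char}. Theorem \ref{thm:UR} gives 1) $\Rightarrow$ 2) and 1) $\Rightarrow$ 4), and 4) $\Rightarrow$ 3) is trivial. By Lemma \ref{lem:G}, 2) implies (G). It remains to show that (G) implies 1) and that 3) implies (G).

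\subsection{Condition (G) implies uniform rectifiability}

This implication is contained in \cite{GMT}. For small parameters $\eps'$ and $\delta'$, the authors choose points $P_Q$ near the center of each cube $Q$, with $\delta(P_Q)\approx\eps'\ell(Q)$ and $\omega^{P_Q}(Q)\ge1-C(\eps')^c$. They let $\mathrm{LD}(Q)$ consist of the maximal cubes $Q'\subset Q$ with
\[
 \frac{\omega^{P_Q}(Q')}{\sigma(Q')}\le\delta'\,\frac{\omega^{P_Q}(Q)}{\sigma(Q)},
\]
and they let $\mathrm{LD}^k(R)$ be the $k$-th iterated family. They prove that $E$ is UR provided that
\begin{equation}\label{eq:LD}
 \sum_{k\ge1}\ \sum_{Q\in\mathrm{LD}^k(R)}\sigma(Q)\lesssim\sigma(R)\qquad\text{for all }R.
\end{equation}
See \cite[Section 3 and Proposition 5.1]{GMT}; this form of their result is isolated in \cite[Section 3]{BT}.

For the cubes $Q$ in \eqref{eq:LD}, the sets $F_Q\coloneqq Q\setminus\bigcup\mathrm{LD}(Q)$ are disjoint, and $\omega^{P_Q}(F_Q)\ge(1-\delta')\omega^{P_Q}(Q)$. If $\eps'$ and $\delta'$ are small, every finite set of the points $P_Q$ is thus $\kappa$-singular. So (G) implies \eqref{eq:LD}.

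\subsection{Approximability in $L^p$ implies (G)}

Assume 3). Choose $\theta\in(0,\frac17)$ so that
\begin{equation}\label{eq:theta}
 (1-7\theta)^p(1-2\theta)>\eps^p(1+2\theta),
\end{equation}
and let $\tau$ and $\kappa$ be given by Lemma \ref{lem:test}. The balls $U_P^\pm$ are centered on the segment $[P,\hat P]$. After shrinking them by a fixed factor, we can therefore choose cubes $Q_P\ni\hat P$ with $\ell(Q_P)\approx\delta(P)$ such that $U_P^\pm\subset\Gamma_\alpha(x)$ for all $x\in Q_P$. Estimate \eqref{eq:poincare} remains valid.

Suppose that (G) fails for this $\kappa$, and let $H$ be large. All constants below may depend on $p$, $\theta$ and $\alpha$, but not on $H$.

\textbf{Step 1: Localization.} In a $\kappa$-singular set, the balls $V_P$ are disjoint, so only boundedly many points share the same cube $Q_P$. By (J2), there are a $\kappa$-singular set $\Pc$ and a cube $Q_0$, with $\ell\coloneqq\ell(Q_0)\lesssim\diam E$, such that $Q_P\subset Q_0$ for all $P\in\Pc$ and
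\begin{equation}\label{eq:many}
 \sigma\Big(\Big\{\sum_{P\in\Pc}1_{Q_P}>H\Big\}\Big)>(1-\theta)\sigma(Q_0).
\end{equation}
By \eqref{eq:thin}, there is a constant $\xi>0$ such that
\[
 Q_0^*\coloneqq\{x\in E\colon\dist(x,Q_0)\le(2+\alpha)\xi\ell\}
\]
has measure at most $(1+\theta)\sigma(Q_0)$. Let $E_0\coloneqq\{x\in E\colon\dist(x,Q_0)\le\xi\ell\}$. By \eqref{eq:holder}, $\omega^Y(E_0)\ge1-\theta$ on $V_P$ if $\delta(P)\le c\ell$. We discard the other points of $\Pc$; there are only boundedly many of them.

Let $\omega_0$ be the harmonic measure of $\R^{n+1}\setminus E_0$. By the maximum principle, $\omega_0^Y\ge\omega^Y$ on subsets of $E_0$. So $\omega_0^Y(F_P^\pm\cap E_0)\ge1-3\theta$ on $U_P^\pm$. For $z\in[-1,1]^\Pc$, put
\[
 u(Y)\coloneqq\sum_{P\in\Pc}z_P\big(\omega_0^Y(F_P^+\cap E_0)-\omega_0^Y(F_P^-\cap E_0)\big).
\]
This function is harmonic outside $E_0$, and it satisfies $|u|\le1$ and $|u\mp z_P|\le6\theta$ on $U_P^\pm$.

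\textbf{Step 2: Removing the tails.} Fix $x_0\in Q_0$ and an integer $m>n/p$. We first require that all terms of degree greater than $-m$ vanish in the expansion of $u$ at infinity into homogeneous harmonic functions of $Y-x_0$. Since $|u|\le1$, this gives
\[
 |u(Y)|\lesssim(\ell/|Y-x_0|)^m.
\]
Next, let $\theta_1>0$. We require that $u$ vanishes on a fine net of the set $\{Y\in B(x_0,C\ell)\colon\dist(Y,E_0)\ge\xi\ell\}$, where $C$ and the mesh depend on $\theta_1$. By the interior gradient estimate and the decay above, this ensures that $|u(Y)|\le\theta_1$ whenever $\dist(Y,E_0)\ge\xi\ell$.

If $Y\in\Gamma_\alpha(x)$, then $\dist(x,E_0)\le(1+\alpha)\dist(Y,E_0)$. Hence
\[
 N_*^\alpha u(x)\le\min\{\theta_1,\ C(\ell/|x-x_0|)^m\}\qquad\text{for }x\in E\setminus Q_0^*,
\]
with $C$ independent of $\theta_1$. As $mp>n$, we can fix $\theta_1$ so small that
\begin{equation}\label{eq:Nu}
 \|N_*^\alpha u\|_p^p\le(1+2\theta)\sigma(Q_0).
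\end{equation}

We have imposed $J$ homogeneous linear conditions on $z$, where $J$ does not depend on $H$. Take $z$ to be an extreme point of the polytope of solutions in $[-1,1]^\Pc$. By the usual dimension count, $|z_P|=1$ for all but at most $J$ points $P$.

\textbf{Step 3: The approximant.} Let $\varphi$ be given by 3), and put
\[
 T(x)\coloneqq\sum_{P\colon x\in Q_P}\delta(P)^{-n}\iint_{V_P}|\nabla\varphi|.
\]
We claim that $T\le C_1$ outside a set of measure $\theta\sigma(Q_0)$, with $C_1$ independent of $H$.

If $\|\Cc(\nabla\varphi)\|_p^p\lesssim\sigma(Q_0)$, then $\Cc(\nabla\varphi)\lesssim1$ at some point of $Q_0$. So $\int T\,d\sigma\lesssim\sigma(Q_0)$, and the claim follows from Chebyshev's inequality.

If instead $\|\Ac^\alpha(\nabla\varphi)\|_p^p\lesssim\sigma(Q_0)$, we use the density argument of \cite{CMS}. Let $O\coloneqq\{\Ac^\alpha(\nabla\varphi)>C_2\}$ and $O^*\coloneqq\{M1_O>c\}$. For $C_2$ large, $\sigma(O^*)\le\frac\theta2\sigma(Q_0)$. If $c$ is small and $Q_P\not\subset O^*$, then each $Y\in V_P$ lies in $\Gamma_\alpha(y)$ for a set of points $y\in E\setminus O$ of measure $\gtrsim\delta(P)^n$. By Fubini's theorem,
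\[
 \int_{Q_0\setminus O^*}T\,d\sigma\lesssim\int_{\Delta(x_0,C\ell)\setminus O}\Ac^\alpha(\nabla\varphi)\,d\sigma\lesssim C_2\,\sigma(Q_0),
\]
and the claim follows again.

By \eqref{eq:many}, there is thus a set of measure at least $(1-2\theta)\sigma(Q_0)$ on which $T\le C_1$, and each of whose points lies in at least $H-C-J$ cubes $Q_P$ with $|z_P|=1$. Let $x$ be a point of this set. For one of these $P$,
\[
 \delta(P)^{-n}\iint_{V_P}|\nabla\varphi|\le\frac{C_1}{H-C-J}.
\]
If $H$ is large, \eqref{eq:poincare} shows that the averages of $\varphi$ over $U_P^+$ and $U_P^-$ differ by at most $2\theta$. The averages of $u$ differ by at least $2-12\theta$. Therefore $N_*^\alpha(u-\varphi)(x)\ge1-7\theta$. Together with \eqref{eq:Nu}, this gives
\[
 (1-7\theta)^p(1-2\theta)\sigma(Q_0)\le\|N_*^\alpha(u-\varphi)\|_p^p\le\eps^p(1+2\theta)\sigma(Q_0),
\]
which contradicts \eqref{eq:theta}. The proof of Theorem \ref{thm:char} is complete. \qed

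\appendix

\section{Optimality of the order $1/\eps$}

Lacunary series are the classical obstruction to linear Carleson measure estimates (see, for example, \cite{HR}). They also show that the power of $\eps$ in Theorem \ref{thm:UR} cannot be improved.

\begin{proposition}
Let $E$ be the boundary of $[0,1]^{n+1}$, let $\Omega=\R^{n+1}\setminus E$, and fix $p\in(0,\infty)$ and $\alpha>1$. For every small $\eps>0$ there is a bounded harmonic function $u\not\equiv0$ such that every $\varphi\in BV_{\mathrm{loc}}(\Omega)$ with $\|N_*^\alpha(u-\varphi)\|_p\le\eps\|N_*^\alpha u\|_p$ satisfies
\[
 \min\{\|\Ac^\alpha(\nabla\varphi)\|_p,\ \|\Cc(\nabla\varphi)\|_p\}\gtrsim_p\eps^{-1}\|N_*^\alpha u\|_p.
\]
\end{proposition}

\begin{proof}
Let $u=0$ outside the cube. Inside the cube, let
\[
 u(Y)\coloneqq m^{-1/2}\sum_{k=1}^me^{-100^ky_{n+1}}\cos(100^ky_1).
\]
If $Y\in\Gamma_\alpha(x)$ lies in the cube, then $|Y-x|\le\alpha y_{n+1}$, and so
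\[
 \Big|u(Y)-m^{-1/2}\sum_{k\le m,\ 100^ky_{n+1}\le1}\cos(100^kx_1)\Big|\lesssim m^{-1/2}.
\]
The maximal partial sum of this lacunary series has $L^p$ norm $\lesssim_pm^{1/2}$ in the variable $x_1$ \cite{Zyg}. On the two faces where $x_1$ is constant, we note instead that the sum has $\lesssim1+\log(1/x_{n+1})$ terms. Hence $\|N_*^\alpha u\|_p\lesssim_p1$.

Let $x\in F\coloneqq(\frac14,\frac34)^n\times\{0\}$ and $Y_k\coloneqq x+100^{-k}e_{n+1}$, $1\le k\le m$. At $Y_k$ the $k$-th term dominates the gradient, so $|\nabla u(Y_k)|\ge\frac14m^{-1/2}100^k$. Also, $|\nabla^2u|\lesssim m^{-1/2}100^{2k}$ on $B(Y_k,100^{-k}/2)$. For small $c$, the balls $B_k\coloneqq B(Y_k,c\,100^{-k})$ are therefore disjoint, lie in $\Gamma_\alpha(x)$, and satisfy
\[
 \inf_{a\in\R}\,\langle|u-a|\rangle_{B_k}\ge c_1m^{-1/2}.
\]

Take $m=\lfloor c_2\eps^{-2}\rfloor$ with $c_2$ small. By Chebyshev's inequality, $N_*^\alpha(u-\varphi)\le\frac12c_1m^{-1/2}$ on at least half of $F$. At such a point $x$, Poincar\'e's inequality gives $\iint_{B_k}|\nabla\varphi|\,\delta^{-n}\gtrsim m^{-1/2}$ for every $k$. So $\Ac^\alpha(\nabla\varphi)(x)\gtrsim m^{1/2}\approx\eps^{-1}$. Integrating in $x$ shows that $\iint_{(0,1)^{n+1}}|\nabla\varphi|\gtrsim\eps^{-1}$, and hence $\Cc(\nabla\varphi)\gtrsim\eps^{-1}$ on all of $E$.
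\end{proof}

\end{document}
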